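# Unsynchronised Logical and Arithmetic Circuits of Any Size in Belousov–Zhabotinsky Encapsulated Discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logic gates made from Belousov–Zhabotinsky (BZ) discs usually rely on waves launched at matched times, and they have been verified one small circuit at a time. We remove both restrictions in the photosensitive Oregonator model of discs joined by passive pores, for $q=0.0002$, $f=1.4$ and every sufficiently small time-scale ratio $\epsilon$. We construct a planar NOR gate from three kinds of disc, two pore sizes and two constant light levels. We prove that copies of it work in every planar network, including networks with feedback. Each gate contains a circulating wave that is started once, at an arbitrary time. All other discs may begin in any state, and inputs may change at any moment. No parameter depends on the size of the network. Every Boolean circuit, adders of any width and a set–reset memory follow. The result is analytic and does not reach the value $\epsilon=0.022$ used in simulations.

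## I. Introduction

Reaction–diffusion computing asks how much of a computer can be made from a chemical medium and its geometry. The BZ reaction is the usual test case, since its excitation waves restore their own shape and can be controlled by light. Single gates are plentiful in this medium. Composition is harder, because a gate must accept whatever another gate sends it, whenever the signal arrives.

Tóth and Showalter [1] built gates from waves in capillary tubes. Agladze *et al.* [2] made a chemical diode, and Motoike and Yoshikawa [3] designed gates and coincidence detectors on excitable fields. Holley *et al.* [4, 5] confined the waves to discs joined by pores. In [5], the starting point of this report, they obtained a diode, NAND and XOR gates and a half adder in both simulation and experiment. Inputs to those gates are launched together. The NAND and XOR gates also need supply waves launched at the same moment.

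Stevens *et al.* [6] later built a four-bit square root circuit using periodically switched light. Adamatzky [7] simulated a full adder and reversible gates with colliding wave fragments. Gorecki *et al.* [8] coded bits by the oscillation frequency of discs, which is the closest precedent for the coding used here. Wang *et al.* [9] made NOR gates from inhibitor-coupled droplets. The evidence in these studies is numerical or experimental.

General constructions, such as that of Scalise and Schulman [10] and the recent universality theorem of Cotler and Rubinfien [11], design the reaction itself. For fixed excitable kinetics, Courdurier and Paduro [12] prove directional blocking in the FitzHugh–Nagumo system. We know of no earlier proof that BZ kinetics under constant light supports unsynchronised circuits of unlimited size.

The obstacle is that excitation is not truly all or none. A pulse arriving at an uncontrolled time can find a disc exactly at threshold. The response may then be partial or late, as on the canard trajectories of the Oregonator [13]. This is a chemical form of metastability [14].

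We give a gate that tolerates such responses. A pulse train codes 1 and silence codes 0. Each gate repeatedly tests its inputs with a wave of its own, and the test is arranged so that one refractory disc blocks the output whatever the marginal discs do. We prove that this gate composes without limit, with no synchronisation between gates or inputs.

## II. Methods

### A. Model

We use the two-variable photosensitive Oregonator [15] with an immobile catalyst, as in [5]. There, bright light imitates an impermeable membrane. Here the membrane is impermeable, and activator passes through pores, regarded as thin channels of negligible volume. Discs are well mixed until Sec. III F, where internal diffusion is restored.

Disc $i$ has area $a_i$ and constant light level $\phi_i$. A pore has conductance $g_{ij}=g_{ji}$. The activator $u_i$ and oxidised catalyst $v_i$ obey

$$
\epsilon\dot u_i=u_i(1-u_i)-w_i\,h(u_i)+\sum_j\frac{g_{ij}}{a_i}(u_j-u_i)+\xi_i(t),\qquad \dot v_i=u_i-v_i, \tag{1}
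$$

where

$$
w_i=fv_i+\phi_i,\qquad h(u)=\frac{u-q}{u+q},\qquad f=1.4,\qquad q=0.0002 .
$$

The values of $f$ and $q$ are those of [5]. The disturbances $\xi_i$ are arbitrary, subject to $|\xi_i|\le10^{-3}q$. The range $q\le u_i,v_i\le1$ is invariant, and "any state" means any state in this range. The function $h$ is increasing and concave, with $h(3q)=1/2$.

Throughout, $\epsilon$ is sufficiently small. The symbols $C$, $O(\cdot)$ and $o(1)$ refer to $\epsilon\to0$ and are uniform in the network, the initial state and the disturbances.

### B. Discs and pores

A *wide* pore has $g=0.032$ and a *narrow* pore has $g=0.008$. Every pore joins a relay to a valve.

| Disc | Area | $\phi$ | Pores |
|---|---|---|---|
| Relay | $1$ | $10q$ | at most three: at most two narrow and at most two wide |
| Diode valve | $10^{-4}$ | $100$ | one wide, one narrow |
| Coincidence valve | $4.5\times10^{-4}$ | $100$ | two wide, one narrow |

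The relays on a valve's wide pores are *upstream* of it, and the relay on its narrow pore is *downstream*. A valve is *incoming* for its downstream relay and *outgoing* for its upstream relays. We say that $X$ *feeds* $Y$ if a diode valve leads from $X$ to $Y$.

In every relay,

$$
11.4q\le w\le1.402,\qquad \dot w=1.4u-w+10q,\qquad |\dot w|\le1.4 . \tag{2}
$$

### C. Signals

A relay is *quiet* when $u\le3q$. It *fires at time* $t$ if

- it is quiet on $[t-11,\,t-\sqrt\epsilon]$,
- $u<1/3$ on $[t-\sqrt\epsilon,\,t)$, and
- $u(t)=1/3$.

Almost 11 quiet time units give $v\le3.09q$. Hence a relay that fires at $t$ has $w\le15q$ on $[t-\sqrt\epsilon,\,t+\sqrt\epsilon]$.

A relay *carries a train* on an interval if there is a set of its firing times $t_\nu$ such that, within that interval, it is quiet outside the windows $[t_\nu-\sqrt\epsilon,\,t_\nu+0.7]$. The *spacing* of the train is the least difference between these times.

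A relay is **off** during an interval if it is quiet throughout. It is **on** if it carries a train of spacing at least 999 and every closed subinterval of length 1601 contains some $t_\nu$. The train need not be periodic, and its phase is free. A relay may be neither on nor off.

A *stimulus* raises $u$ in a relay instantly to $1/3$ if it is below that value. Stimuli are used only to start rings and to drive the external inputs, which are relays with no incoming valve. By Lemma 2 below, an input turns on if it is stimulated at intervals between 999 and 1601, and turns off if it is left alone.

## III. Results

A *NOR network* is a finite planar directed graph of gates and external inputs. Each gate has one or two incoming wires and at most three wires in all. Each external input has at most two outgoing wires. Cycles are allowed.

Each gate is replaced by the assembly of $O(1/\epsilon)$ discs described in Sec. III D. The assembly contains a ring of relays. A ring is *started* by one stimulus, applied after all its relays have been quiet for 12 time units. Different rings may be started at unrelated times.

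**Theorem.** *There is $\epsilon_0>0$ such that every $\epsilon\le\epsilon_0$ has a settling time $T=O(1/\epsilon)$ with the following property. Take any NOR network and any solution of (1) in which all rings have been started before time $t_0$. Let $t_1\ge t_0+T$. Then, for every gate:*

1. *If one of its inputs is on during $[t_0,t_1]$, its output is off during $[t_0+T,\,t_1+\frac12]$, whatever the other input does.*
2. *If all its inputs are off during $[t_0,t_1]$, its output is on during $[t_0+T,\,t_1+\frac12]$.*

*The gate design, $\epsilon_0$ and $T$ do not depend on the network. Nothing is assumed about the initial state outside the rings.*

We build up the proof from the diode, the relay and the wire.

### A. Diode

As in the diode of [5], direction comes from a wide entrance and a narrow exit. Here a small bright disc between them absorbs the backward flux.

Let $m$ be the activator concentration in a valve. Let $u,u'$ be its upstream concentrations and $u_d$ its downstream concentration. Equation (1) becomes

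$$
\epsilon\dot m=K\,[\,U-m-\theta h(m)\,]+r,\qquad -1.4\le r\le\min(m,\tfrac14)+q, \tag{3}
$$

where

$$
\begin{aligned}
&\text{diode valve:} && K=400, && \theta=\tfrac14, && U=\tfrac45u+\tfrac15u_d,\\
&\text{coincidence valve:} && K=160, && \theta=\tfrac58, && U=\tfrac49(u+u')+\tfrac19u_d .
\end{aligned}
$$

**Lemma 1.**

(a) *After time $13\epsilon$, $m\le\max(u,20q)$ for each upstream relay $u$.*

(b) *If the downstream relay is quiet and some upstream relay has $u\le1/3$, then $m$ cannot cross $0.023$ upwards.*

(c) *If the upstream relay of a diode valve has had $u\ge b$ for time $0.03\epsilon$, then $m\ge0.8b-0.254$. If both upstream relays of a coincidence valve have had $u\ge0.9$ for that time, then $m\ge0.16$.*

*Proof.* (a) Suppose $m\ge\max(u,20q)$, so that $h(m)\ge19/21$. Bounding the other neighbours by 1 gives $U-m\le\frac15(1-m)$ or $U-m\le\frac59(1-m)$ for the two valves. Thus $\epsilon\dot m<-10$ or $\epsilon\dot m<-1.58$. Every relay has $\epsilon\dot u>-1.5$, and stimuli only raise $u$. Any excess of $m$ over $\max(u,20q)$ therefore falls at rate at least $0.08/\epsilon$ and cannot return.

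(b) At $m=0.023$, the quantity $m+\theta h(m)$ exceeds $0.2686$ or $0.637$, while $U\le0.2668$ or $U\le0.593$. In both cases (3) gives $\dot m<0$.

(c) Integrate $\epsilon\dot m\ge K(U-\theta-m)-1.4$. ∎

From now on all times, including the quiet period before a ring is started, are later than $13\epsilon$.

By (a), an outgoing valve adds at most $0.032\times19q$ to the right side of a relay's equation. Including the disturbance, we bound this contribution by $0.64q$. Every relay therefore satisfies

$$
\epsilon\dot u\le u(1-u)-wh(u)+I, \tag{4}
$$

where we may take

- $I=1.5q$ if each incoming valve has a quiet upstream relay;
- $I=2.5q$ if each incoming valve has $m\le0.023$;
- $I=0.017$ in all circumstances.

A relay's total conductance is at most $0.072$, so also

$$
\epsilon\dot u\ge u(0.92-u)-wh(u)+0.008\,m . \tag{5}
$$

Here $m$ belongs to any one incoming valve, and the last term may be dropped. These bounds hold whatever happens downstream. This is why the estimates below do not depend on the size of the network.

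### B. Relay

**Lemma 2.** *Consider a relay that receives no stimulus, except possibly the one that fires it in (c).*

(a) *Rest. Suppose that at some moment the relay is quiet and each incoming valve has a quiet upstream relay. Then it stays quiet for as long as each incoming valve has an upstream relay with $u\le1/3$.*

(b) *Reset. If each incoming valve has a quiet upstream relay at every time in $[t,t']$, then the relay is quiet on $[t+12,t']$, whatever its state at $t$.*

(c) *Spike. If the relay fires at $t$, then $u\ge0.9$ on $[t+C\epsilon,\,t+0.01]$, and it is quiet on $[t+0.7,\,t+1.9]$, whatever its neighbours do.*

(d) *Trigger. Suppose the relay is quiet on $[t-12,t]$, and all upstream relays of one incoming valve fire in $[t-0.005,\,t]$. Then it fires in $[t,\,t+C\epsilon]$.*

*Proof.* Write $H(u,w)$ for the right side of (4). We use the following observation twice. Suppose that at some moment $H\le-c$ on the whole range from $3q$ to the current value of $u$, for a fixed $c>0$. Then the relay becomes quiet within time $O(\epsilon)$, because $w$ changes by only $O(\epsilon)$ in that time.

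(a) Initially the incoming valves have $m\le20q$. While the relay is quiet, Lemma 1(b) keeps them below $0.023$. At $u=3q$ we then have $H\le3q-5.7q+2.5q<0$.

(b) Take $I=1.5q$. The function $u-wh(u)+I$ is convex in $u$ and bounds $H$ from above. It is at most $-1.2q$ at $u=3q$. At $u=w-6q$ it equals

$$
-4.5q+\frac{2qw}{w-5q}\le-0.9q .
$$

Hence $H\le-0.9q$ on $[3q,\,w-6q]$. If $w\ge0.26$, this bound holds for all $u\ge3q$, since $H\le0.25-0.998w+I$ when $u\ge w-6q$.

As long as $u>w-6q$, equation (2) gives $\dot w>0.4w$. This can continue with $w<0.26$ for at most $2.5\ln(0.26/11.4q)<11.85$ time units. The observation therefore makes the relay quiet before $t+12$, and (a) keeps it quiet.

(c) Until $t+0.01$ we have $w\le0.017$, so (5) gives $\epsilon\dot u\ge0.001$ on $[1/3,\,0.9]$. This proves the first claim. That claim survives further stimuli, which only raise $u$.

Since $0.56\times0.36>0.2$, (5) next keeps $u\ge0.56$ until $w$ reaches $0.2$. During this phase $0.784-w\le\dot w\le1.4$. So $w$ first reaches $0.2$ at a time between $t+0.14$ and $t+0.295+O(\epsilon)$.

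Now take $I=0.017$ and $0.2\le w\le0.27$. For $3q\le u\le0.05$ we have $H<-0.03$. For $u\ge0.05$,

$$
H\le u(1-u)-w+0.0192 .
$$

The right side is at most $-0.0008$ if $w=0.27$. If $u\le2w-0.17$, put $z=w-0.2$. The right side is then at most $-0.0037+0.08z-4z^2<-0.003$.

While $u>2w-0.17$ we have $\dot w\ge1.8w-0.238$, which takes $w$ from $0.2$ to $0.27$ within $0.395$ time units. The observation therefore makes the relay quiet at a time $t_*\in[t+0.14,\,t+0.7]$, with $w(t_*)\ge0.199$.

By (2), $w-10q$ decays no faster than $e^{-t}$. Thus $w>0.0352$ until $t_*+1.76$. In that period $H(3q,w)\le0.0176-w/2<0$, so the relay remains quiet.

(d) By (c) and Lemma 1(c), the valve has $m\ge0.16$ on $[t+O(\epsilon),\,t+0.005]$. The relay has $w\le15q$ until $t+\sqrt\epsilon$. Put $X=1+u/q$, so that $h=1-2/X$. For $u\le0.01$, (5) gives

$$
\epsilon\dot X\ge0.91X+\frac{30}{X}-9.51\ge2\sqrt{27.3}-9.51>0.9 .
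$$

For $0.01\le u\le1/3$ it gives $\epsilon\dot u\ge0.006$. Hence $u$ reaches $1/3$ within $O(\epsilon)$, and the first such time is a firing. ∎

Part (b) covers every partial or delayed response. Such a response can occur, but it ends within 12 time units of its cause.

### C. Wires and rings

Call a link $X\to Y$ *plain* if $X$ feeds $Y$ and each of the two relays has exactly one incoming and one outgoing valve. Put

$$
\delta=5.45\,\epsilon .
$$

**Lemma 3.** *On a plain link, suppose the source fires at $t$ and the target is quiet on $[t-12,t]$. Then the target fires in $[t+\delta,\,t+1.6\delta]$.*

*Proof.* Let $x$, $m$ and $u$ be the concentrations in the source, valve and target. Let $\sigma$ be the time since $t$ in units of $\epsilon$, and let primes denote $d/d\sigma$. Both relays have $w\le15q$ for $\sigma\le9$. Each has total conductance $0.04$, so (5) holds with $0.96$ in place of $0.92$. The disturbance is covered by the inflow through the wide pore.

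*Lower bound.* The source has $x'\le0.26$, and $m(0)\le0.023$ by Lemma 1. We claim that $u$ and $m$ stay below

$$
\bar u=q\,[\,3+8.4(e^\sigma-1-\sigma)\,],\qquad \bar m=0.023+0.21\sigma+0.2(\bar u-3q).
$$

If $m=\bar m$ and $u\le\bar u$, the bracket in (3) is at most $-0.0018$, so $m'<0\le\bar m'$. If $u=\bar u$ and $m\le\bar m$, then

$$
u'\le\bar u-5.7q+0.008(\bar m-\bar u)+0.64q\le\bar u-4.1q+8.4q\sigma<\bar u' .
$$

This proves the claim. Hence $u<8.4qe^\sigma<0.1$ up to $\sigma=4.08$.

For $u\ge0.1$,

$$
u'\le u(1-u)+0.008(1-u)+0.64q-wh(u)\le u(1.06-u).
$$

The rise from $0.1$ to $1/3$ therefore takes at least $1.39$. The total exceeds $5.45$.

*Upper bound.* The source satisfies $x'\ge x(0.96-x)-0.003\ge x(0.95-x)$. It passes $0.7$ by $\sigma=1.74$ and $0.8$ by $\sigma=2.42$. By Lemma 1(c), the input $J=0.008m$ to the target is at least $12.2q$ from $\sigma=1.77$, and at least $15.4q$ from $\sigma=2.45$.

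For $u\le0.01$, the variable $X=1+u/q$ satisfies

$$
X'\ge0.95X+\frac{30}{X}-15.95+\frac Jq .
$$

We construct a lower solution in three steps.

1. On $[1.77,\,2.45]$ the right side is at least $6.9$. Starting from $X\ge2$, this gives $X\ge6.69$.
2. Afterwards the right side is at least $0.95X$ for $X\le51$. So $u$ reaches $0.01$ within a further $2.14$.
3. Since $J\ge w$, we then have $u'\ge u(0.96-u)$. So $u$ reaches $1/3$ within a further $4.09$.

The total is at most $8.68<8.72=1.6\times5.45$. ∎

**Lemma 4.** *Suppose $X$ feeds $Y$, and $Y$ has no other incoming valve. If $X$ carries a train of spacing at least 30 on $[t_0,t_1]$, then $Y$ carries a train on $[t_0+50,\,t_1]$, whatever its initial state. Its firings are those of $X$, each delayed by at most $C\epsilon$. On a plain link each delay lies in $[\delta,1.6\delta]$.*

*Proof.* The interval $[t_0,t_0+50]$ contains 24 consecutive time units during which $X$ is quiet. By Lemma 2(b), $Y$ is quiet during the last 12 of them. By Lemma 2(a), it stays quiet until $X$ fires. It then fires by Lemma 2(d), with the delay of Lemma 3 if the link is plain.

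After a further $0.7$ both relays are quiet. Lemma 2(a) keeps $Y$ quiet until the next firing of $X$, more than 29 time units later, and the argument repeats. ∎

A *ring* is a cycle of $\lceil1000/\delta\rceil$ relays, each feeding the next. One of them also feeds a relay outside the ring.

Once the ring is started, the induction in Lemma 4 applies around it indefinitely. Each relay fires, becomes quiet, and stays quiet until its predecessor fires again. All but two links of the cycle are plain. Successive firings of each ring relay are therefore separated by a time in

$$
[\,1000-o(1),\ 1600+o(1)\,]. \tag{6}
$$

### D. NOR logic gate

Put $M=\lfloor0.2/\delta\rfloor$ and $n=8031$. Let $N=n$ for a gate with one input, and $N=2n$ for a gate with two. The gate has four parts.

- **Ring.** One ring feeds a relay $S_0$.
- **Reference chain.** $S_0$ begins a chain $S_0\to S_1\to\dots\to S_N$. It also feeds a relay $B_0$.
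- **Delay lines.** Each input feeds a chain of $8060M$ relays. Those at positions $30M,31M,\dots,8060M$ are its $n$ *taps*. Number all the taps $L_1,\dots,L_N$, one line after the other.
- **Stages.** For $k=1,\dots,N$, a *sensor* relay $G_k$ is fed by both $B_{k-1}$ and $L_k$. One coincidence valve leads from $B_{k-1}$ and $G_k$ to a relay $A_k$. Another leads from $A_k$ and $S_k$ to a relay $B_k$.

The output is $B_N$. It feeds the delay lines of the gates that read it.

```
delay line     ... --> L(k) --> ...
                        |
                        v
                       G(k)
                      ^    \
                     /      v
spine        B(k-1) ------> & --> A(k) --> & --> B(k)
                                           ^
                                           |
reference      ... ---------------------> S(k) --> ...
```

*FIG. 1. One stage. Each & is a coincidence valve. Each arrow between two relays contains a diode valve.*

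Placing the stages side by side gives a planar drawing with the inputs and output on its outer face. Every relay meets the pore limits of Sec. II B.

The ring sends a probe along the spine, and a stage passes the probe if its sensor fires in response. An active input always keeps some sensor refractory. The first coincidence in each stage stops a sensor from launching a probe of its own. The second discards responses that come late.

*Proof of the theorem.* The number $N$ is fixed, so $N\epsilon=o(1)$. Let $s$ denote a firing time of the ring relay that feeds $S_0$, and put

$$
W_s=[\,s-0.01,\ s+0.71\,].
$$

By Lemma 4, after a bounded transient, $B_0$ and all the $S_k$ fire in $[s,\,s+o(1)]$ for every $s$. They are quiet outside the windows $W_s$.

Apply Lemma 2(b), first to $B_k$ and then to $A_k$. It gives the following property, which holds regardless of the inputs.

> **(R)** Every $B_k$ is quiet from $s+13$, and every $A_k$ from $s+25$, until the next window begins.

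We choose $T=O(1/\epsilon)$ large enough to cover this transient, 50 time units for each relay in a delay line, and three further ring periods.

*Part 2: all inputs off.* Lemma 2(b), applied along each line, makes all taps quiet after the transient and up to $t_1$.

They in fact remain quiet until $t_1+1$. A relay needs more than $\epsilon$ to climb from $3q$ to $1/3$, because $\epsilon\dot u\le0.27$. Its successor stays quiet meanwhile, by Lemma 2(a). More than $1/\epsilon$ relays precede the first tap.

Fix a time $s\le t_1+0.9$ after the transient. By (R) and Lemma 2(b), all $G_k$, $A_k$ and $B_k$ have been quiet for more than 12 time units when $W_s$ begins. By Lemma 2(a), each stays quiet until all upstream relays of one of its valves have fired. By Lemma 2(d), it then fires within $C\epsilon$. Thus

$$
B_0,\ G_1,\ A_1,\ B_1,\ \dots,\ G_N,\ A_N,\ B_N
$$

fire in turn, all before $s+o(1)$. The requirement in Lemma 2(d) that upstream firings lie within $0.005$ of each other holds because $N\epsilon=o(1)$.

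The output $B_N$ is quiet $0.7$ after it fires. So is $S_N$, which fired no later. Hence $B_N$ stays quiet until the next probe arrives. It fires once for each $s$, and by (6) it is on during $[t_0+T,\,t_1+\frac12]$.

*Part 1: one input on.* Apply Lemma 4 successively along that input's delay line. At most $2n+1$ of its links are not plain. A pulse therefore reaches position $j$ with a delay in

$$
[\,j\delta-o(1),\ 1.6j\delta+o(1)\,].
$$

Since $j\delta\le1612$, the spacing at every position is at least

$$
999-0.6\times1612-o(1)>31 .
$$

This verifies the hypothesis of Lemma 4 at each step of the induction.

Fix a time $s\le t_1+0.6$ after the transient. The input fires at some time in $[s-1612,\,s-11]$. This pulse has three properties:

- It reaches the first tap by $s-1.4+o(1)$.
- It cannot reach the last tap before $s-o(1)$.
- It moves between consecutive taps in at most $0.32+o(1)<0.35$.

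Let $L_k$ be the last tap that it fires by time $s-0.8$. The firing time $c$ of this tap satisfies

$$
s-1.15\le c\le s-0.8 .
$$

Only the input's behaviour before $t_1$ has been used.

The tap $L_k$ was quiet on $[c-30,\,c-\sqrt\epsilon]$. By (R), $B_{k-1}$ was quiet on $[c-30,\,c]$. Lemma 2(a,b) shows that $G_k$ is quiet on $[c-12,\,c]$, so it fires by $c+C\epsilon$. By Lemma 2(c), it is then quiet on

$$
[\,c+0.7+C\epsilon,\ c+1.9\,]\supset W_s ,
$$

whatever the probe does.

By (R) and Lemma 2(a), $A_k$ therefore remains quiet throughout $W_s$. The valve leading to $B_k$ now has a quiet upstream relay at all times until the next window. That relay is $A_k$ during $W_s$, and $S_k$ afterwards. Hence $B_k$ is quiet for this entire cycle.

The quiet $B_k$ keeps $A_{k+1}$ quiet, which keeps $B_{k+1}$ quiet, and so on up to $B_N$. No assumption on any other sensor or on the other input was needed. The argument applies to every such $s$, so the output is off during $[t_0+T,\,t_1+\frac12]$. ∎

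### E. Composite logical, arithmetic and memory circuits

The signals a gate produces are of the same class as those it accepts, so the theorem can be iterated.

**Corollary 1.** *Every Boolean circuit with $s$ gates of bounded fan-in is computed by a planar network of $O(s^2)$ copies of the gate. A $b$-bit adder needs $O(b)$ copies. Suppose the rings have been started, the network has depth $d$, and each external input is on or off during $[t_0,t_1]$. Then all outputs are correct during $[t_0+dT,\,t_1]$, whatever happened before $t_0$.*

*Proof.* NOR gates express every Boolean operation, and pairs of inverters provide fan-out. Draw the circuit with $O(s^2)$ crossings. Replace each crossing by the standard planar arrangement of three XOR gates, each of which has a planar NOR realisation [16].

For the adder, make one full adder planar, with its operands at the top, its sum at the bottom and its carries at the sides. Then place $b$ copies in a row.

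Correctness follows from the theorem by induction on depth. ∎

The same network can therefore be used repeatedly, with operands that arrive in any order and with any delays. It also recovers from any transient corruption of concentrations that spares the rings and their valves. In this sense it is self-stabilising [17].

**Corollary 2.** *Connect two gates as $Q=\mathrm{NOR}(R,\bar Q)$ and $\bar Q=\mathrm{NOR}(S,Q)$, and start their rings. Suppose $S$ is on and $R$ is off during $[t_0,t_1]$, with $t_1\ge t_0+3T$. Then, from $t_0+2T$, $Q$ is on and $\bar Q$ is off for as long as $R$ remains off, whatever $S$ does after $t_1$. The symmetric statement holds for reset.*

*Proof.* Part 1 of the theorem makes $\bar Q$ off from $t_0+T$. Part 2 then makes $Q$ on from $t_0+2T$.

Suppose both conclusions hold up to some time $t'\ge t_1$. Part 1, applied to the input $Q$, extends the first conclusion to $t'+\frac12$. Part 2 then extends the second, provided $R$ is still off. Repeat this step. ∎

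### F. Diffusion inside the discs

Finally, let each disc be a round region of area $a_i$ in which

$$
\partial_tu=D\nabla^2u+\epsilon^{-1}\big[u(1-u)-(fv+\phi_i)h(u)\big],\qquad \partial_tv=u-v .
$$

A pore identifies two boundary arcs of a fixed small length $\lambda$. The inflow per unit length through it is $g_{ij}(u_j-u_i)/(\epsilon\lambda)$. The rest of each wall is impermeable, and stimuli act uniformly on a disc. Large $D$ corresponds to physically small discs.

**Proposition.** *For each $\epsilon\le\epsilon_0$ there are $D_0$ and $t_D$, independent of the network, with the following property. If $D\ge D_0$, the disc averages satisfy (1) with $|\xi_i|\le10^{-3}q$ for $t\ge t_D$. The theorem and both corollaries therefore hold for these averages, with time counted from $t_D$.*

*Proof.* This is the usual large-diffusion argument [18], applied to one disc at a time. The maximum principle preserves $q\le u,v\le1$. Reaction terms and boundary fluxes are thus bounded independently of $D$ and of the network.

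Consider the Neumann heat kernel of a disc at time $\tau$, with its mean subtracted. Its $L^1$ norm is at most $C_1e^{-c\tau}$ over the disc, and at most $C_1(1+\tau^{-1/2})e^{-c\tau}$ over the boundary. Duhamel's formula gives

$$
|u-\bar u|\le C_2\,(e^{-cDt}+D^{-1}),
$$

where the bar denotes the disc average. The equation for $v$ then gives $|v-\bar v|\le C_3(e^{-t}+D^{-1})$ for large $D$. These constants depend only on $\epsilon$, $\lambda$ and the three disc types.

The averaged equation for $v$ is exact. The kinetics are Lipschitz on $[q,1]^2$, so the error in the averaged equation for $u$ is at most $C_4(e^{-t}+D^{-1})$. Choose $D_0$ and $t_D$ to make this smaller than $10^{-3}q$. ∎

## IV. Discussion

The gates of [5] evaluate one synchronised set of inputs with externally launched supply waves. The present gate runs continuously under constant light, generates its own supply and needs no common time origin. Its correctness is proved for networks of every size, including those with feedback.

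Circulating waves in rings of discs already appear in [4]. Local clocks without global synchronisation are familiar in electronics [19], as is the masking of a metastable input by a controlling one [20]. The contribution here is a construction that provably obtains these properties from Oregonator kinetics and passive exchange of activator alone.

Lemma 3 explains the numerical constants. Suppose link delays are known only to within a factor $\rho$, and the shortest ring period is $P$. A delay line must hold each pulse for time $\rho P$, during which successive pulses may approach each other by $(\rho-1)\rho P$. The design therefore needs $\rho(\rho-1)<1$. The value $\rho=1.6$ meets this with little to spare, which is why the lines are long.

The result has clear limits:

- It is asymptotic in $\epsilon$. As it stands, the proof needs $\epsilon$ many orders of magnitude below the $0.022$ of [5].
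- It concerns small excitable discs with impermeable walls. It does not cover sub-excitable fragments confined by light.
- The valves are much brighter than the walls in [5], and each gate contains a very large number of discs.
- Each ring must be started once. With these discs some start is unavoidable, since by Lemma 2(a) a network in which every relay is quiet stays quiet.

We report no simulations or experiments, and the design is not offered as a laboratory layout.

## V. Future work

The main open problem is to reach $\epsilon=0.022$. At that value a relay's latency is comparable with the duration of its spike. Signals meeting at a coincidence valve would then have to be matched stage by stage. Validated numerical bounds in place of Lemmas 2 and 3 might make this possible, and should also shorten the rings and delay lines.

Two further questions are whether a dark, spontaneously oscillating disc can replace the ring, and whether the reset property of Lemma 2(b) holds for discs bounded by light.

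## VI. Conclusion

For the standard values of $q$ and $f$ and sufficiently small $\epsilon$, one fixed planar arrangement of BZ discs is a NOR gate that composes without limit. It needs constant illumination and a single starting stimulus. Networks of these gates compute every Boolean function, add numbers of any width and store bits. They do so without synchronised inputs and from any initial state outside their rings.
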